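# One linear recurrence for the geometric R-matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric R-matrix is an involutive solution of the Yang–Baxter equation, and the actions it defines on the rows and on the columns of a matrix commute. We deduce all three facts from one scalar first-order recurrence. The Yang–Baxter equation follows from a product rule for this recurrence. For commutativity, the two composites agree except possibly in two entries, and a row product forces agreement there too.

## 1. The theorem

Let $T=(\mathbb C^*)^n$. We regard points of $T$ as $n$-periodic sequences and write $|x|=x_1\cdots x_n$. Put

$$
\Delta_k=\sum_{r=1}^k x_1\cdots x_{r-1}\,y_{r+1}\cdots y_k,\qquad \eta=\frac{|x|-|y|}{\Delta_n}.
$$

Following [BrK, Et], define the rational map $R(x,y)=(x',y')$ of $T^2$ by

$$
x'_1\cdots x'_k=y_1\cdots y_k+\eta\Delta_k,\qquad x'_ky'_k=x_ky_k\qquad(1\le k\le n). \tag{1}
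$$

Let $P(x,y)=(y,x)$ and $s=PR$. On $m\times n$ matrices with nonzero entries, let $\sigma_i$ apply $s$ to rows $i,i+1$. Let $\tau_j$ apply the corresponding map for sequences of period $m$ to columns $j,j+1$.

**Theorem 1.** *The following identities of rational maps hold.*

1. $s^2=\mathrm{id}$; *that is,* $R^{21}R=1$.
2. $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ *on* $T^3$; *that is,* $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$.
3. $\sigma_i\tau_j=\tau_j\sigma_i$ *for all* $m,n\ge2$, $i\in\mathbb Z/m$ *and* $j\in\mathbb Z/n$.

*In particular, $R$ defines commuting birational actions of $S_m$ and $S_n$.*

The two forms of part 2 are equivalent because $\sigma_1\sigma_2\sigma_1=P_{13}R_{23}R_{13}R_{12}$ and $\sigma_2\sigma_1\sigma_2=P_{13}R_{12}R_{13}R_{23}$.

Theorem 1 is Theorem 8.9 of Braverman and Kazhdan [BrK]. It comprises both theorems of Etingof's paper [Et, Theorems 3.3 and 3.6]. Since the indices in part 3 are cyclic, it also covers the affine reflections of [KNY]. We prove it in §2. The other results of [Et] about $R$ are recovered in §3.

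### Earlier proofs

Berenstein and Kazhdan [BeK] proved the theorem with geometric crystals. Yamada [Y] proved parts 1 and 2 by direct computation. Etingof [Et] verified parts 1 and 2 in projective coordinates, and proved part 3 by computing the entries of $\tau_j\sigma_i$.

The simplest earlier proof of the whole theorem that I know is due to Kajiwara, Noumi and Yamada [KNY, §3]; see also [NY, §4]. They attach to each row a Lax matrix with a spectral parameter and form the product $M$ of these matrices. They then prove two lemmas:

- The first classifies the factorizations of $M$, by elimination and an eigenvector problem for an auxiliary monodromy matrix.
- The second shows that the transposed action conjugates $M$ by an elementary matrix, whose parameter can be read off from $M$.

Later treatments of all or part of the theorem use factorization in loop groups [LP1], networks on surfaces [LP2], cluster mutations [ILP], noncommutative refactorization [DN], and polymer partition functions [E+].

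### What is new

The contribution is the proof of parts 2 and 3. It starts from the recurrence and the additive formula for $s$, equations (2) and (5) below. These already occur in [KNY, (30)–(32)], and we rederive them. We show that the rest of that proof can be dropped: no Lax matrix, spectral parameter, factorization lemma or conjugation lemma is needed. Unlike in [Et], no composite is expanded in the original variables. Two short arguments take their place:

- Part 2 follows from the three-term identity (9) and a sign change.
- Part 3 follows by comparing one row product.

Some ingredients have precedents. The two products on the left of (9) are, up to normalization, three-row cases of polynomials studied in [LP3, Lemma 3.1] and [CL, §2.1]. Identity (9) is a discrete integration by parts, and it resembles a relation in Nakashima's epsilon systems [N]. An elementary calculation of a continuous, nonperiodic braid relation appears in [BBO]. The invariance (11) corresponds to a cancellation in [Et, §6]. None of these results is assumed below.

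## 2. Proof of Theorem 1

### 2.1 The recurrence

Suppose $|x|\ne|y|$. Then the linear map

$$
f\longmapsto (y_kf_{k-1}-x_kf_k)_k
$$

on $n$-periodic sequences is injective. Indeed, if $f$ is in its kernel, going once around the period gives $|x|f_k=|y|f_k$. So the map is bijective, and there is a unique periodic sequence $p=p(x,y)$ with

$$
y_kp_{k-1}-x_kp_k=1\qquad\text{for all }k. \tag{2}
$$

Since $\Delta_k=y_k\Delta_{k-1}+x_1\cdots x_{k-1}$ and $\Delta_0=0$, induction on $k$ gives

$$
x_1\cdots x_k\,p_k=y_1\cdots y_k\,p_0-\Delta_k. \tag{3}
$$

Taking $k=n$ gives $p_0=\Delta_n/(|y|-|x|)=-1/\eta$. Shifting indices, we get

$$
p_k=\frac1{|y|-|x|}\sum_{r=k+1}^{k+n}x_{k+1}\cdots x_{r-1}\,y_{r+1}\cdots y_{k+n}. \tag{4}
$$

We work on the dense open set where $|x|\neq|y|$ and every $p_k\ne0$.

Comparing (3) with (1) gives $x'_1\cdots x'_k=x_1\cdots x_k\,p_k/p_0$. Hence $s(x,y)=(u,v)$, where

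$$
u_k=y_k\frac{p_{k-1}}{p_k}=x_k+\frac1{p_k},\qquad
v_k=x_k\frac{p_k}{p_{k-1}}=y_k-\frac1{p_{k-1}}. \tag{5}
$$

The additive forms come from (2). We read off

$$
|u|=|y|,\qquad |v|=|x|,\qquad u_kv_k=x_ky_k,\qquad u_k+v_{k+1}=x_k+y_{k+1}. \tag{6}
$$

Let $E_{i,k}$ be the matrix units, with both indices cyclic, and put $F_{i,k}=E_{i,k}-E_{i+1,k+1}$. Then (5) says

$$
\sigma_i(Z)=Z+\sum_{k\in\mathbb Z/n}\frac{F_{i,k}}{p_k},\qquad p=p(\text{row }i,\ \text{row }i+1). \tag{7}
$$

### 2.2 Involutivity

By (5) and (2),

$$
v_kp_{k-1}-u_kp_k=x_kp_k-y_kp_{k-1}=-1.
$$

Uniqueness in (2) therefore gives

$$
p\circ s=-p. \tag{8}
$$

By (7), a second application of $s$ subtracts what the first one added. So $s^2=\mathrm{id}$. In particular $s$ is birational, and all composites below are defined at a generic point.

### 2.3 The Yang–Baxter equation

Let $Z$ have three generic rows $x,y,z$. Regard $p=p(x,y)$ and $q=p(y,z)$ as functions of $Z$. Products and quotients of sequences are taken termwise. Put $p^*=p\circ\sigma_2$ and $q^*=q\circ\sigma_1$. We claim that

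$$
pq^*+p^*q=pq. \tag{9}
$$

Let $(Df)_k=z_kf_{k-1}-x_kf_k$. By (5), the middle rows of $\sigma_1Z$ and $\sigma_2Z$ have entries $x_kp_k/p_{k-1}$ and $z_kq_{k-1}/q_k$. So the recurrences for $q^*$ and $p^*$ are

$$
z_kq^*_{k-1}-x_k\frac{p_k}{p_{k-1}}q^*_k=1,\qquad
z_k\frac{q_{k-1}}{q_k}p^*_{k-1}-x_kp^*_k=1.
$$

They say that $D(pq^*)_k=p_{k-1}$ and $D(p^*q)_k=q_k$. On the other hand,

$$
D(pq)_k=p_{k-1}(z_kq_{k-1}-y_kq_k)+q_k(y_kp_{k-1}-x_kp_k)=p_{k-1}+q_k.
$$

Since $D$ is injective by §2.1, (9) follows.

Now put $h=p^*q$. By (9), $h=p\,(q-q^*)$. Both of these factors change sign under $\sigma_1$, by (8) and $\sigma_1^2=\mathrm{id}$. Thus $h\circ\sigma_1=h$, and

$$
\frac1{p^*}-\frac1{p^*\circ\sigma_1}=\frac qh-\frac{q^*}h=\frac1p.
$$

Relations (8) and (9) are symmetric under $(p,\sigma_1)\leftrightarrow(q,\sigma_2)$, so the same argument applies to $q$. We obtain

$$
\frac1p+\frac1{p\circ\sigma_2\sigma_1}=\frac1{p\circ\sigma_2},\qquad
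\frac1{q\circ\sigma_1}=\frac1q+\frac1{q\circ\sigma_1\sigma_2}. \tag{10}
$$

By (7), the $k$th terms of the two left sides are the total multiples of $F_{1,k}$ and $F_{2,k}$ that $\sigma_1\sigma_2\sigma_1$ adds to $Z$. The right sides are the multiples that $\sigma_2\sigma_1\sigma_2$ adds. This proves part 2.

### 2.4 Commutativity

Write $\sigma=\sigma_i$ and $\tau=\tau_j$. Let $x,y$ be rows $i,i+1$ of a generic matrix $Z$, and let $p=p(x,y)$. In this subsection $q$ is the solution of (2) for columns $j,j+1$. By (7) and its transpose,

$$
\sigma(Z)=Z+\sum_k\frac{F_{i,k}}{p_k},\qquad \tau(Z)=Z+\sum_l\frac{F_{l,j}}{q_l}.
$$

In the rows $x,y$, the map $\tau$ changes only the four entries $x_j,x_{j+1},y_j,y_{j+1}$. By (6) for columns, it preserves

$$
x_jx_{j+1},\qquad y_jy_{j+1},\qquad x_j+y_{j+1}.
$$

If $k\not\equiv j\pmod n$, then (4) involves the four entries only through these three quantities. To see this, choose the representative $k$ with $k<j<k+n$. The terms with $r<j$ contain $y_jy_{j+1}$, and those with $r>j+1$ contain $x_jx_{j+1}$. The other two terms add up to

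$$
x_{k+1}\cdots x_{j-1}\,(x_j+y_{j+1})\,y_{j+2}\cdots y_{k+n}.
$$

The denominator $|y|-|x|$ involves the four entries only through the two products. This argument and its transpose give

$$
p_k\circ\tau=p_k\quad(k\ne j),\qquad q_l\circ\sigma=q_l\quad(l\ne i). \tag{11}
$$

So in $\sigma\tau(Z)-\tau\sigma(Z)$ all terms cancel except those with $k=j$ or $l=i$. That is,

$$
\sigma\tau(Z)-\tau\sigma(Z)=c\,F_{i,j}
$$

for some scalar $c$. The $i$th rows of the two composites therefore agree outside position $j$, where they differ by $c$. Both rows have product $|y|\ne0$, because by (6) $\tau$ preserves each row product and $\sigma$ exchanges those of rows $i$ and $i+1$. Hence $c=0$. This completes the proof of Theorem 1. ∎

## 3. Nondegeneracy and the structure groups

For completeness we derive the other results of [Et] about $R$ from (5). No novelty is claimed here: the charts and matrices are those of [Et] and [SV, Example 3], and the map $J$ is that of [Et, §2].

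Write $R(x,y)=(f_y(x),g_x(y))$. In the notation of (5), $f_y(x)=v$ and $g_x(y)=u$.

**Theorem 2** (Etingof).

1. *For every $z\in T$, the maps $f_z$ and $g_z$ are birational automorphisms of $T$.*
2. *The reduced structure groups $G^+=\langle f_z:z\in T\rangle$ and $G^-=\langle g_z:z\in T\rangle$ embed in $PGL_n(\mathbb C(\lambda))$ and are isomorphic.*
3. *The action of $S_m$ on $T^m$ is birationally conjugate to the permutation action.*

*Proof.* Fix either $x$ or $y$ in $T$. The sum in (4) is a nonzero polynomial in the other variable, because its terms have distinct degrees. So $f_z$ and $g_z$ are rational maps for every $z\in T$.

Define column vectors and an $n\times n$ matrix by

$$
\xi(x)_k=x_1\cdots x_{k-1},\qquad \zeta(y)_k=y_{k+1}\cdots y_n,
$$

$$
L_z(\lambda)=\operatorname{diag}(z)-\sum_{k=1}^{n-1}E_{k,k+1}-\lambda E_{n,1}.
$$

Then $\det L_z(\lambda)=|z|-\lambda$, which is nonzero in $\mathbb C(\lambda)$. By (5) and (6),

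$$
\bigl(L_y(|x|)\,\xi(v)\bigr)_k=(y_k-v_k)\,\xi(v)_k=\frac{\xi(x)_k}{p_0},
$$

$$
\bigl(L_x(|y|)^{\mathsf T}\zeta(u)\bigr)_k=(x_k-u_k)\,\zeta(u)_k=-\frac{\zeta(y)_k}{p_0}.
$$

The maps $x\mapsto(|x|,[\xi(x)])$ and $y\mapsto(|y|,[\zeta(y)])$ are open embeddings of $T$ in $\mathbb C^*\times\mathbb P^{n-1}$. The group $PGL_n(\mathbb C(\lambda))$ acts faithfully on this space by birational maps, with $\lambda$ as the first coordinate.

In the first chart, $f_z$ acts as $L_z(\lambda)^{-1}$. In the second, $g_z$ acts as $(L_z(\lambda)^{\mathsf T})^{-1}$. This proves part 1. It also identifies $G^+$ with the group generated by the $L_z(\lambda)$, and $G^-$ with the group generated by their transposes. Inverse transposition is an isomorphism between these groups, which proves part 2.

For part 3, let $Z$ have rows $z^1,\dots,z^m$. Let $J_i(Z)$ be the last row of $\sigma_{m-1}\cdots\sigma_i(Z)$, so that

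$$
J_i(Z)=f_{z^m}\cdots f_{z^{i+1}}(z^i),\qquad J_m(Z)=z^m.
$$

The map $J=(J_1,\dots,J_m)$ is birational, since the formula for $f_z^{-1}$ recovers $z^m,z^{m-1},\dots,z^1$ rationally in turn.

The maps $\sigma_1,\dots,\sigma_{m-2}$ do not change the last row. So for $w\in S_m$, the last row of $wZ$ depends on $w$ only through $w^{-1}(m)$, and it equals $J_{w^{-1}(m)}(Z)$. Applying this to $\sigma_{m-1}\cdots\sigma_iw$ gives $J_i(wZ)=J_{w^{-1}(i)}(Z)$. ∎
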